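\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Picking with Replacement: Better Ordinal Approximations\\ for Metric Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Maximum Weighted Matching when the edge weights form a hidden metric and each agent reports only a ranking of the others. Anshelevich and Sekar gave a randomized $1.6$-approximation for this problem and a lower bound of $1.25$. We improve both bounds. We give a $1.5$-approximation for every even number of agents, and a $1.425$-approximation for every sufficiently large number of agents. We also prove that no randomized ordinal algorithm has a factor better than $104/77>1.35$. Both algorithms rest on a process in which agents, drawn with replacement, pick their favorite among those not yet picked. This process yields a fractional matching within a factor $\sqrt2$ of the optimum.
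\end{abstract}

\section{Introduction}
In the \emph{Maximum Weighted Matching} (MWM) problem, agents are to be split into pairs so that the total weight of the pairs is as large as possible. Often the agents can compare potential partners but cannot put numbers on them. Anshelevich and Sekar~\cite{AS} asked how much weight is lost when only these comparisons are available. Their main theorem is that a factor of $1.6$ can be guaranteed if the weights satisfy the triangle inequality. To our knowledge, neither this guarantee nor their lower bound of $1.25$ has been improved since.

\subsubsection*{Model and Problem Statement}
There is a set $\NN$ of $N=2n$ agents; odd $N$ is treated in the Appendix. The \textbf{hidden} weights $w(u,v)\ge0$ are symmetric and satisfy $w(u,u)=0$ and $w(u,v)\le w(u,z)+w(z,v)$. Each agent $u$ reports a strict ranking of the others, and $w(u,v)\ge w(u,z)$ whenever $u$ ranks $v$ above $z$. We fix a maximum-weight perfect matching $M^*$ and write $\OPT$ for its weight.

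An \textbf{ordinal} algorithm sees only the rankings and returns a random matching $M$. It is an $\alpha$-approximation if $\OPT\le\alpha\,\EE[w(M)]$ for all weights consistent with the rankings.

\subsubsection*{Challenges and Techniques}
The $1.6$-approximation combines greedy and random matchings. In both, an agent leaves as soon as she is matched. Our process lets an agent keep choosing after she has been chosen, so at every step the chooser is uniform over \emph{all} agents. The analysis then reduces to an inequality about four agents, the endpoints of two optimal edges.

The difficulty is that the process produces a fractional matching, which may put too much mass inside an odd set of agents. We repair this in two ways. Mixing in the uniform fractional matching works for every $N$. For large $N$ it is cheaper to mix in a reweighted version of the process, which has a slightly weaker guarantee but leaves room in every small odd set.

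\subsection*{Our Contributions}
Table~\ref{tab} summarizes the results. The upper bounds are Theorems~\ref{thm:all} and~\ref{thm:large}, and the lower bound is Theorem~\ref{thm:lower}. For large $N$ they shrink the gap from $0.35$ to less than $0.075$, and they show that the best possible factor is neither $4/3$ nor $3/2$. We do not determine its exact value. Without the triangle inequality we show that the best factor is $2$, as conjectured in~\cite{AS}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Randomized ordinal MWM} & \textbf{Previous}~\cite{AS} & \textbf{This paper}\\
\hline
Upper bound & $1.6$ & $1.5$ (all even $N$)\\
 & & $1.425$ (large $N$)\\
\hline
Lower bound & $1.25$ & $104/77>1.35$\\
\hline
Lower bound, non-metric weights & $5/3$ & $2$\\
\hline
\end{tabular}
\caption{Approximation factors. Our lower bounds are limits as $N\to\infty$.}
\label{tab}
\end{table}

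\subsection*{Related Work}
The closest work is~\cite{AS}. From it we take the idea of mixing with a uniformly random matching, and the bound on an optimal edge by the average distance of its endpoints to a set of agents. The same authors later gave a truthful $1.7638$-approximation and showed that Random Serial Dictatorship (RSD) is a $2$-approximation~\cite{AS2}. For bipartite graphs, where the metric condition is weaker, Anshelevich and Zhu~\cite{AZ} obtained $1+\sqrt2$ from one-sided rankings by RSD, and $1.8$ from two-sided rankings. Abramowitz and Anshelevich~\cite{AA} treat a range of graph problems without the metric assumption. Ordinal \emph{minimum}-cost metric matching behaves very differently, and no constant factor is possible there~\cite{ACR}; see~\cite{CHHHR} for recent progress.

Our process is RSD with replacement. It can also be seen as a random version of the simultaneous eating rule of Bogomolnaia and Moulin~\cite{BM}. Exponential weights like those of Section~\ref{sec:weighted} are familiar from online matching~\cite{KVV}.

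\section{Framework for Ordinal Matching Algorithms}
For a vector $x\ge0$ indexed by pairs of distinct agents, let $w(x)=\sum_e x_ew(e)$, and let $x[S]$ be the total mass on pairs inside $S$. The \emph{degree} of an agent is the mass on the pairs containing her. We call $x$ a \emph{fractional matching} if all degrees are at most $1$.

By Edmonds' theorem~\cite{Ed}, a fractional matching is a convex combination of matchings if and only if
\begin{equation}\label{eq:odd}
x[S]\le\frac{|S|-1}{2}\qquad\text{for every $S\subseteq\NN$ of odd size at least $3$.}
\end{equation}
This can be tested, and the combination found, in polynomial time~\cite{GLS}. To \emph{round} such an $x$ is to sample a matching from the combination and pair the remaining agents arbitrarily. Rounding does not use the weights, and its expected weight is at least $w(x)$.

\subsection{Fundamental Subroutine: Picking with Replacement}

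\begin{algorithm}[htbp]
$R_1=\NN$\;
\For{$k=1,\dots,N$}{
draw $u_k$ uniformly from all of $\NN$, independently of the past\;
let $v_k$ be the top choice of $u_k$ in $R_k\setminus\{u_k\}$, or $v_k=u_k$ if $R_k=\{u_k\}$\;
$R_{k+1}=R_k\setminus\{v_k\}$\;
}
\caption{Picking with Replacement}
\label{alg:pick}
\end{algorithm}

Let $P(u,v)$ be the probability that $(u_k,v_k)=(u,v)$ for some $k$. Each agent is picked exactly once and is drawn once in expectation, so $P$ is doubly stochastic. Hence $x^P_{uv}=\frac12(P(u,v)+P(v,u))$ defines a fractional matching.

Put $F_k(u)=\max_{v\in R_k}w(u,v)$. We have $w(u_k,v_k)=F_k(u_k)$, and $u_k$ is independent of $R_k$. Therefore
\begin{equation}\label{eq:step}
\EE[w(u_k,v_k)]=\EE\Big[\frac1N\sum_{u\in\NN}F_k(u)\Big].
\end{equation}
For a completed run, define $f(u,v_k)=F_k(u)$. Thus $f(u,v)\ge w(u,z)$ whenever $z=v$ or $z$ is picked after $v$. For edges $e,e'\in M^*$, possibly equal, let
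\[
A(e,e')=\sum_{u\in e,\,v\in e'}\big(f(u,v)+f(v,u)\big),\qquad
D(e,e')=\sum_{u\in e,\,v\in e'}w(u,v).
\]
Summing \eqref{eq:step} over $k$ gives
\begin{equation}\label{eq:value}
w(x^P)=\frac1{2N}\,\EE\sum_{u,v}f(u,v)=\frac1{4N}\,\EE\sum_{e,e'\in M^*}A(e,e'),
\end{equation}
where both sums are over ordered pairs.

\begin{lemma}[Four Agents]\label{lem:four}
Let $a\le b$ be the weights of two edges $e,e'\in M^*$, in either order. Then $D(e,e')\ge2b$, and in every run
\[
A(e,e')\ge\max(4a+2b,\ 4b).
\]
\end{lemma}
\begin{proof}
By the triangle inequality, the distances from any agent to the two ends of the heavier edge add up to at least $b$. So $D\ge2b$. Since $f\ge w$, we get $A\ge2D\ge4b$.

For the other bound, number the endpoints $1,2,\dots$ in the \emph{reverse} of the order in which they are picked. Then $f(u,j)\ge w(u,i)$ whenever $i\le j$. If $e=e'=\{1,2\}$, each of $f(1,2)$, $f(2,1)$, $f(2,2)$ is at least $b$, so $A\ge6b=4a+2b$.

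If $e\ne e'$, then $A$ is a sum of eight terms. It suffices to name the two edges so that $A\ge4w(e)+2w(e')$, because this quantity is at least $4a+2b$ under either naming. There are three cases.
\begin{enumerate}
\item $e=\{1,2\}$ and $e'=\{3,4\}$. Each of $f(1,3)$, $f(1,4)$, $f(2,3)$, $f(2,4)$ is at least $w(e)$. Each of $f(3,1)+f(4,1)$ and $f(3,2)+f(4,2)$ is at least $w(e')$.
\item $e=\{2,3\}$ and $e'=\{1,4\}$. Each of $f(2,4)$, $f(3,4)$, $f(2,1)+f(3,1)$ and $f(1,2)+f(1,3)$ is at least $w(e)$. Each of $f(4,2)$ and $f(4,3)$ is at least $w(e')$.
\item $e=\{1,3\}$ and $e'=\{2,4\}$. Each of $f(1,4)$, $f(3,2)$, $f(3,4)$ and $f(2,1)+f(2,3)$ is at least $w(e)$. Each of $f(4,3)$ and $f(1,2)+f(4,1)$ is at least $w(e')$.
\end{enumerate}
Every bound on a sum of two terms follows from $f\ge w$ and the triangle inequality. In each case all eight terms are used exactly once.
\end{proof}

\begin{lemma}\label{lem:sqrt}
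For every even $N$, $w(x^P)\ge\OPT/\sqrt2$.
\end{lemma}
\begin{proof}
List the weights of $M^*$ in non-increasing order as a step function $W$ on $[0,1]$, with steps of length $1/n$. Then $\int W=\OPT/n$. Let $\eta=\sqrt2-1$ and
\[
Z=\{(q,q')\in[0,1]^2:\ q'-q\ge1-\eta\}.
\]
For $q<q'$ we use the bound $4b$ of Lemma~\ref{lem:four} on $Z$, and the bound $4a+2b$ elsewhere. This gives $n^{-2}\sum_{e,e'}A(e,e')\ge L(W)$, where
\[
L(W)=2\iint_{q<q'}\big(2W(q)+4W(q')\big)+2\iint_Z\big(2W(q)-4W(q')\big).
\]
By \eqref{eq:value}, it remains to show that $L(W)\ge4\sqrt2\int W$. Both sides are linear in $W$, and $W$ is a nonnegative combination of indicators of intervals $[0,p]$. For such an indicator,
\[
L=4p+2p^2+4\,\mathrm{area}(Z\cap\{q\le p\})-8\,\mathrm{area}(Z\cap\{q'\le p\}).
\]
If $p\le\eta$, the two areas are $\eta p-p^2/2$ and $0$, so $L=4\sqrt2\,p$. If $p\ge\eta$, they are $\eta^2/2$ and $r^2/2$, where $r=\max(0,p-1+\eta)$. In this case
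\[
L=4\sqrt2\,p+2(p-\eta)^2-4r^2 .
\]
Since $p-\eta-\sqrt2(p-1+\eta)=\eta(1-p)\ge0$, we have $p-\eta\ge\sqrt2\,r$, and so $L\ge4\sqrt2\,p$.
\end{proof}

Next we bound how often the process stays inside a small set. Call step $k$ \emph{internal} to $S$ if $u_k$ and $v_k$ are distinct members of $S$. Define
\[
V(t)=3-9e^{-2t}+(3t+6)e^{-3t}.
\]
Throughout, $o(1)$ terms tend to $0$ as $N\to\infty$, uniformly over all rankings, sets and ranges of steps.

\begin{lemma}[Small Odd Sets]\label{lem:small}
\leavevmode
\begin{enumerate}
\item If $|S|=3$, the expected number of internal steps among any fixed $m$ consecutive steps is at most $V(m/N)+o(1)$.
\item If $|S|=5$, the expected total number of internal steps is at most $4.13+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $|S|=3$. After $j$ internal steps, at most $3-j$ members of $S$ are unpicked. When only one is left, an internal step requires that one of the other two be drawn. So, given the past, the next step is internal with probability at most $3/N$, $3/N$, $2/N$, $0$ for $j=0,1,2,3$.

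The count is therefore dominated by the chain that starts at $0$ and moves up with exactly these probabilities. (Couple the two so that, whenever they are equal, the chain moves up if the count does.) With time scaled by $1/N$, this chain converges uniformly on $[0,1]$ to the pure birth process with rates $3,3,2$. The probabilities that this process has made at least one, two and three jumps by time $t$ are
\[
1-e^{-3t},\qquad 1-(1+3t)e^{-3t},\qquad 1-9e^{-2t}+(8+6t)e^{-3t}.
\]
Their sum is $V(t)$.

Let $|S|=5$. The count is at most $\min(5,X)$, where $X\sim\mathrm{Bin}(N,5/N)$ is the number of draws from $S$. The expectation of this minimum tends to $5-5^6e^{-5}/5!<4.13$.
\end{proof}

\subsection{Fundamental Subroutine: Weighted Picking}\label{sec:weighted}
The second subroutine stops the process early, gives its steps increasing mass, and connects every agent to those who were never picked. Set $c=0.697$, $\theta=0.76$, $K=\lfloor\theta N\rfloor$, and
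\[
h_k=(1-c)\Big(\frac N{N-1}\Big)^k,\qquad
\tau_k=\frac{h_1+\dots+h_k}{N}=h_k-(1-c).
\]
As $N\to\infty$, $\tau_K\to(1-c)(e^\theta-1)=0.34489\ldots$. We take $N$ large enough that $\tau_K\le0.345$, which is less than $c/2$.

\begin{algorithm}[htbp]
run the first $K$ steps of Algorithm~\ref{alg:pick}, and let $B=R_{K+1}$\;
set $\tau(v_k)=\tau_k$ for $k\le K$, and $\tau(u)=\tau_K$ for $u\in B$\;
set $s(u)=c-\tau_K-\tau(u)$ for every $u\in\NN$\;
for every $k\le K$, add mass $h_k$ to the pair $\{u_k,v_k\}$\;
for every $u\in\NN$ and $z\in B\setminus\{u\}$, add mass $s(u)/|B|$ to the pair $\{u,z\}$\;
\caption{Weighted Picking}
\label{alg:weighted}
\end{algorithm}

Note that $0\le s(u)\le c$. Let $x^Q$ be the expectation of the vector built by Algorithm~\ref{alg:weighted}.

\begin{lemma}\label{lem:Q}
For all sufficiently large even $N$, $x^Q$ is a fractional matching and $w(x^Q)\ge c\cdot\OPT$.
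\end{lemma}
\begin{proof}
\textbf{(Degrees)} In her role as a drawn agent $u_k$, an agent $u$ receives expected mass $\tau_K$. We show that in every run she receives at most $1-\tau_K$ more. If $u=v_k$ for some $k\le K$, she receives $h_k+s(u)=1-\tau_K$.

If $u\in B$, she receives at most $s(u)+\sum_v s(v)/|B|$. Since $\sum_{k\le K}\tau_k=N\tau_K-K(1-c)$, we have
\[
\sum_v s(v)=N(c-2\tau_K)+K(1-c)-|B|\tau_K .
\]
Hence
\[
\tau_K+s(u)+\frac{\sum_vs(v)}{|B|}
=(c-2\tau_K)+\frac{N(c-2\tau_K)+K(1-c)}{N-K}.
\]
The right side tends to $0.9967\ldots<1$.

\textbf{(Weight)} Let $d(u)=\frac1{|B|}\sum_{z\in B}w(u,z)$. By \eqref{eq:step}, $w(x^Q)=\EE\sum_uG(u)$, where
\[
G(u)=\sum_{k\le K}\frac{h_k}{N}F_k(u)+s(u)d(u).
\]
Fix a run and an edge $\{i,j\}\in M^*$. As long as $j\in R_k$ we have $F_k(i)\ge w(i,j)$, and these steps have total coefficient $\tau(j)$. At the remaining steps $F_k(i)\ge d(i)$, because $B\subseteq R_k$. Therefore
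\[
G(i)\ge\tau(j)w(i,j)+\big(c-\tau(i)-\tau(j)\big)d(i),
\]
and the same holds with $i$ and $j$ exchanged. Now $c-\tau(i)-\tau(j)\ge0$, and $d(i)+d(j)\ge w(i,j)$ by the triangle inequality. So $G(i)+G(j)\ge c\,w(i,j)$. Summing over $M^*$ completes the proof.
\end{proof}

\subsection{Lower Bound Example for Ordinal Matchings}\label{sec:lower}
A single ranking shared by all agents already rules out a factor of $4/3$.

\begin{theorem}\label{thm:lower}
On $N$ agents, $N$ even, every randomized ordinal algorithm for metric MWM has approximation factor at least $\frac{104}{77}-O(1/N)$.
\end{theorem}
\begin{proof}
Let $\NN=\{1,\dots,N\}$, and let every agent prefer larger indices. Put $p_i=(i-\frac12)/N-\frac12$. For $s\in\{0,\frac2N,\frac4N,\dots,1\}$ and $i\ne j$, define
\[
X_s(i,j)=\begin{cases}\frac12&\text{if }p_i+p_j<s-1,\\ 1&\text{if }s-1\le p_i+p_j<s,\\ 2&\text{if }s\le p_i+p_j,\end{cases}
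\qquad
C(i,j)=\begin{cases}0&\text{if }p_i,p_j<0,\\ 1&\text{otherwise.}\end{cases}
\]
All these weights are non-decreasing in each index, so they are consistent with the rankings. The weights $C$ satisfy the triangle inequality, and their optimum is $n$.

A triangle could fail in $X_s$ only if an edge of weight $2$ met an edge of weight $\frac12$. But $X_s(i,j)=2$ forces $p_i,p_j>s-\frac12$, so every edge at $i$ or $j$ has weight at least $1$. Thus $X_s$ is a metric. Pair the first $sN$ agents from the outside in, and do the same with the rest. These pairs have weights $1$ and $2$ respectively, so the optimum of $X_s$ is at least $(2-s)n$.

Take $s$ uniformly at random, let $\mu=\frac18$, and put $\bar w=\EE_sX_s+\mu C$. The matching $M$ of an $\alpha$-approximation has the same distribution under all these weights. Hence
\begin{equation}\label{eq:lb}
\alpha\,\EE[\bar w(M)]\ge\big(\tfrac32+\mu\big)n=\tfrac{13}{8}n .
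\end{equation}

We now bound $\bar w(M)$ for every matching. Write $p=p_i$, $q=p_j$ and $t_+=\max(t,0)$. Averaging over $s$ gives
\[
\bar w(i,j)=1+\mu+\frac{p+q}2+\Big(\frac{(p+q)_+}2-\mu\,\mathbf 1[p,q<0]\Big)+O(1/N).
\]
Let $y(p)=\frac12\max(p,-\mu)$ for $p<0$, and $y(p)=\frac12\max(p,\mu)$ for $p>0$. The term in large parentheses is at most $y(p)+y(q)$. Indeed, if $p,q<0$, then $y(p)+y(q)\ge-\mu$. Otherwise $y(p)+y(q)$ is at least $0$ and at least $(p+q)/2$.

We may assume that $M$ is perfect. Since $\sum_ip_i=0$,
\[
\bar w(M)\le n\Big(1+\mu+2\int_{-1/2}^{1/2}y\Big)+O(1)
=n\Big(\frac98+\frac\mu2+\mu^2\Big)+O(1)=\frac{77}{64}n+O(1).
\]
Together with \eqref{eq:lb}, this proves the theorem.
\end{proof}

\section{Ordinal Matching Algorithms}
We now turn the fractional matchings above into random matchings. In both algorithms, the task is to satisfy \eqref{eq:odd} while losing little weight.

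\subsection{Every Even Number of Agents}
The case $N=2$ is trivial, so let $N\ge4$.

We first remove the diagonal of $P$. By the Birkhoff--von Neumann theorem, $P$ is a convex combination of permutation matrices. Suppose one of these permutations $\pi$ fixes an agent $v$. Choose any $u\ne v$, and replace $u\mapsto\pi(u)$ and $v\mapsto v$ by $u\mapsto v\mapsto\pi(u)$. This reduces the number of fixed points. By the triangle inequality, it does not reduce $\sum_zw(z,\pi(z))$. Repeating the operation gives a doubly stochastic matrix $P'$ with zero diagonal and $w(x^{P'})\ge w(x^P)$, without any use of the weights.

\begin{algorithm}[htbp]
let $\varepsilon=\frac{N-1}{3(N-3)}$, so that $\frac13<\varepsilon\le1$\;
let $x_{uv}=(1-\varepsilon)\,x^{P'}_{uv}+\frac{\varepsilon}{N-1}$ for every pair $\{u,v\}$\;
round $x$ and return the result\;
\caption{$1.5$-Approximation for Maximum Weighted Matching}
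\label{alg:all}
\end{algorithm}

\begin{theorem}\label{thm:all}
For every even $N\ge4$ and every input ranking, Algorithm~\ref{alg:all} is a $\frac32$-approximation.
\end{theorem}
\begin{proof}
The value of $\varepsilon$ is just large enough for the uniform part alone to send one unit of mass out of every nontrivial odd set. At this same value, the bounds of Lemma~\ref{lem:four} on $A$ and $D$ combine to give $\frac32$.

Formally, every degree of $x$ is exactly $1$. So \eqref{eq:odd} is equivalent to the statement that at least one unit of mass leaves $S$. For $|S|=N-1$ this is the degree of the remaining agent. For $3\le|S|\le N-3$, the uniform part contributes
\[
\varepsilon\,\frac{|S|(N-|S|)}{N-1}\ge\varepsilon\,\frac{3(N-3)}{N-1}=1 .
\]
Hence $x$ can be rounded.

The vector with all entries $\frac1{N-1}$ has weight $\frac1{2(N-1)}\sum_{e,e'}D(e,e')$. Let $a\le b$ denote the weights of $e$ and $e'$. By \eqref{eq:value} and Lemma~\ref{lem:four},
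\[
w(x)\ge\frac1{4N}\sum_{e,e'\in M^*}\Big[(1-\varepsilon)(4a+2b)+\frac{4\varepsilon N}{N-1}\,b\Big].
\]
The coefficients of $a$ and $b$ add up to $6-2\varepsilon\frac{N-3}{N-1}=\frac{16}3$, and the coefficient of $a$ is at most $\frac83$. Since $a\le b$, each summand is at least $\frac83(a+b)$. Finally, $\sum_{e,e'}(a+b)=2n\,\OPT=N\cdot\OPT$. Therefore $w(x)\ge\frac23\OPT$.
\end{proof}

\subsection{Many Agents}

\begin{algorithm}[htbp]
let $x=\frac12(x^P+x^Q)$\;
round $(1-300/N)\,x$ and return the result\;
\caption{$1.425$-Approximation for Maximum Weighted Matching}
\label{alg:large}
\end{algorithm}

\begin{theorem}\label{thm:large}
There is an absolute constant $N_0$ such that, for every even $N\ge N_0$ and every input ranking, Algorithm~\ref{alg:large} is well defined and has approximation factor at most $1.4244/(1-300/N)$. In particular, it is a $1.425$-approximation for all sufficiently large even $N$.
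\end{theorem}
\begin{proof}
Both subroutines are nearly $\sqrt2$-approximate, so the work lies in the odd sets. The critical sets are triples. Our bound for $x^P$ on a triple exceeds the allowed mass by about $0.115$, and our bound for $x^Q$ is below it by slightly more.

By Lemmas~\ref{lem:sqrt} and~\ref{lem:Q}, $x$ is a fractional matching and
\[
w(x)\ge\frac12\Big(\frac1{\sqrt2}+0.697\Big)\OPT\ge\frac{\OPT}{1.4244}.
\]
It remains to check \eqref{eq:odd} for $(1-300/N)x$. Fix an odd set $S$. Then $x^P[S]$ is half the expected number of steps internal to $S$, and is at most $|S|/2$. The picking steps contribute at most $|S|\tau_K\le0.345|S|$ to $x^Q[S]$. The last line of Algorithm~\ref{alg:weighted} contributes at most $c|S|^2/|B|\le3|S|^2/N$.

\textbf{(Case $|S|>N/300$)} Here $(1-300/N)\,x[S]\le(1-1/|S|)\,|S|/2=(|S|-1)/2$.

\textbf{(Case $7\le|S|\le N/300$)} Here
\[
x[S]\le\tfrac12(0.5+0.345+0.01)|S|=0.4275|S|\le\frac{|S|-1}2 .
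\]

\textbf{(Case $|S|=5$)} By Lemma~\ref{lem:small}, $x[S]\le\frac12(2.065+1.725)+o(1)$, which is less than $2$ for large $N$.

\textbf{(Case $|S|=3$)} By Lemma~\ref{lem:small},
\[
x^P[S]\le\tfrac12V(1)+o(1),\qquad\text{where }\tfrac12V(1)<1.1151 .
\]
Let $I_k$ be the number of internal steps among steps $k,\dots,K$. The mass that the picking steps of Algorithm~\ref{alg:weighted} place inside $S$ equals
\[
h_1I_1+\sum_{k=2}^K(h_k-h_{k-1})I_k .
\]
The coefficients are nonnegative and have bounded sum, and $h_k=(1-c)e^{k/N}+o(1)$. Applying Lemma~\ref{lem:small} to each $I_k$ gives
\begin{align*}
x^Q[S]&\le(1-c)\Big(V(\theta)+\int_0^\theta e^tV(\theta-t)\,dt\Big)+o(1)\\
&=(1-c)\Big(\frac{27}{16}e^\theta-6e^{-2\theta}+\Big(\frac{9\theta}4+\frac{69}{16}\Big)e^{-3\theta}\Big)+o(1).
\end{align*}
The main term is $0.303\times2.91207\ldots<0.8824$. Hence $x[S]\le0.9988+o(1)$, which is less than $1$ for large $N$.
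\end{proof}

\subsection{Matching without the Metric Assumption}
For arbitrary nonnegative weights, the greedy algorithm is an ordinal $2$-approximation~\cite{AS}. The rankings of Section~\ref{sec:lower} show that randomization cannot improve on it.

\begin{claim}
Without the triangle inequality, every randomized ordinal algorithm has approximation factor at least $2-O(1/N)$ for even $N$.
\end{claim}
\begin{proof}
Use the rankings and the random $s$ from the proof of Theorem~\ref{thm:lower}, with weights $Y_s(i,j)=\mathbf 1[p_i+p_j\ge s]$. The optimum of $Y_s$ is at least $(1-s)n$, which averages to $n/2$. On the other hand,
\[
\EE_sY_s(i,j)\le(p_i)_++(p_j)_++O(1/N).
\]
So every matching has average weight at most $\sum_i(p_i)_++O(1)=n/4+O(1)$.
\end{proof}

\section{Conclusion}
For large $N$, the best factor of a randomized ordinal algorithm for metric MWM lies between $1.3506$ and $1.425$. Its exact value remains open. Lemma~\ref{lem:sqrt} reaches $\sqrt2$ for fractional matchings, and our remaining loss comes entirely from the odd-set constraints. We do not know whether that loss can be avoided, and we have not tried to optimize the size of $N$ needed in Theorem~\ref{thm:large}. The deterministic problem, for which~\cite{AS} gives the bounds $1.5$ and $2$, also remains open.

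\appendix
\section{Running Time}
The vectors $x^P$ and $x^Q$ are defined as expectations. Both guarantees can nevertheless be achieved in polynomial time.

\subsubsection*{Algorithm~\ref{alg:all}}
Replace $P$ by the matrix of the simultaneous eating rule~\cite{BM}. Each agent is a unit of supply. During the time interval $[0,1]$, each agent eats at unit speed from her favorite unexhausted agent, ranking herself last. The resulting matrix is doubly stochastic and can be computed in polynomial time.

List the agents as $v_1,\dots,v_N$ in order of exhaustion, and put $R_k=\{v_k,\dots,v_N\}$. Before time $k/N$, fewer than $k$ agents are exhausted. So throughout $[\frac{k-1}N,\frac kN)$, each agent $u$ eats from an agent at distance at least $F_k(u)$. Thus $w(x^P)\ge\frac1{2N}\sum_{u,v}f(u,v)$. Lemma~\ref{lem:four} holds for every order of the agents, so the proof of Theorem~\ref{thm:all} applies unchanged.

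\subsubsection*{Algorithm~\ref{alg:large}}
Fix $\delta>0$. By Hoeffding's inequality, $\mathrm{poly}(N,1/\delta)$ independent runs estimate all entries of $(1-300/N)x$ to within $\delta/N^2$, with probability at least $1-\delta$. Subtract $\delta/N^2$ from each estimate and truncate at zero.

When the estimates are accurate, the new vector is entrywise at most $(1-300/N)x$, so it can be rounded. Its weight is smaller by at most $\delta\cdot\OPT$, because each pair has weight at most $\OPT$. If the vector cannot be rounded, return any matching. The total loss is at most $2\delta\cdot\OPT$, and a small constant $\delta$ preserves the factor $1.425$ for large $N$.

\section{Odd Number of Agents}
If $N$ is odd, discard one uniformly random agent and run either algorithm on the rest. Each edge of an optimal matching survives with probability $1-2/N$, so the approximation factor is divided by at most $1-2/N$. In particular, the factor $1.425$ holds for all sufficiently large $N$ of either parity.

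\end{document}
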